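# Logarithmically Many Test Scores Are Necessary and Sufficient for Budgeted Stochastic Utility Maximization

Claude

*Autonomous unpublished manuscript*

**Abstract.** A test score algorithm selects a group of items with independent random values after seeing only a few statistics of each item. Such algorithms are known to achieve a constant fraction of the optimal expected group value for restricted classes of valuation functions. We determine what they can achieve for *every* permutation invariant monotone submodular valuation function. If feasible groups have at most $k$ items, then $O(\epsilon^{-1}\log(k/\epsilon))$ scores per item suffice to find a $(1-\epsilon)$-approximation in randomized polynomial time, under a fixed number of budgets and a matroid constraint. The best previous ratio for this class was $1-1/e$, even with full knowledge of the distributions. Conversely, any constant ratio requires $\Omega(\log k)$ continuous scores per item, regardless of running time. With one such score and one budget, the optimal ratio is $\Theta(\log\log k/\log k)$. We also show that the exponent of the running time must grow polynomially in $1/\epsilon$.

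## 1 Introduction

Many selection decisions rest on individual assessments. A firm hires a team from examination results, a labour platform shortlists workers from their ratings, and a search engine fills a page from relevance scores. In each case the candidates are assessed one at a time, although the payoff depends on the group.

As a concrete scenario, consider a platform that collects solutions to a task. The task owner may want many acceptable solutions, several good ones, and one outstanding one. Reliable workers serve the first need and erratic workers may serve the last. A single ranking cannot say how to mix them, but a short report on each worker might.

Kleinberg and Raghu (2018) began the theory of test scores. They showed that ranking by one score gives a constant-factor approximation when the group value is the sum of the $r$ best performances, and that for this family no ranking is near-optimal. Sekar, Vojnovic and Yun (2021) obtained a constant factor for valuation functions with an *extended diminishing returns* property. Lee, Vojnovic and Yun (2020) extended this to items with different costs, with ratio about $1/17.8$.

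The question behind this work, posed explicitly by Sekar et al., is whether individual scores can give near-optimal groups, and under what conditions. We answer it for the group selection problem. Permutation invariance, monotonicity and submodularity are enough, and the number of scores needed is logarithmic in the group size $k$.

### 1.1 Summary of contributions

- We define $O(\epsilon^{-1}\log(k/\epsilon))$ scores per item that determine the utility of every feasible set within a factor $1\pm O(\epsilon)$ (Theorem 1). All but one are quantiles and do not depend on the valuation function.
- Our main result is a polynomial-time approximation scheme (PTAS) that sees the distributions only through these scores (Theorem 2). It applies to every permutation invariant monotone submodular valuation function, under a fixed number of budgets and a matroid constraint.
- We prove that $\Omega(\log k)$ continuous scores are necessary for any constant ratio (Theorem 3). The bound holds for all selection rules, not only rankings.
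- We show that the replication scores of Lee et al. achieve ratio $\Omega(\log\log k/\log k)$ without extended diminishing returns (Theorem 4). By Theorem 3, no single continuous score does better.
- We show that a $(1-\epsilon)$-approximation on $n$ items requires $n^{\Omega(1/\sqrt\epsilon)}$ evaluations of the valuation function, even when the distributions are known (Theorem 5).

### 1.2 Related work

The expected group value is a monotone submodular set function. It can therefore be approximated within $1-1/e$ under a budget (Sviridenko 2004) or a matroid (Calinescu et al. 2011), and within $1-1/e-\epsilon$ under both (Chekuri et al. 2010). For general set functions this is optimal (Nemhauser and Wolsey 1978). To our knowledge, no better ratio was known for the class studied here, even under a cardinality constraint.

Approximation schemes were known for particular valuation functions:

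- the maximum (Chen et al. 2016, Mehta et al. 2020, Segev and Singla 2021);
- concave functions of a sum (Li and Deshpande 2019);
- sums of order statistics with decreasing weights, under a cardinality constraint (Gravin et al. 2024);
- the sum of the $r$ largest values, under a fixed number of budgets (Liu 2026).

These schemes use the formula for the objective. Theorem 2 covers all of these objectives with one algorithm that only evaluates the valuation function. Some of the earlier schemes are faster, and some handle constraints, such as paths, that we do not.

For approximating the utility of all sets, Sekar et al. obtain a factor $O(\log k)$ from $k$ scores. Vojnović and Wang (2022) obtain a constant factor from $O(k\log k)$ numbers per item, under weak homogeneity or related assumptions. Theorem 1 improves both the size and the accuracy. We know of no earlier lower bound on the number of scores.

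Several of our tools are borrowed. Summarizing the upper tail by a mean appears in Kleinberg and Raghu, Mehta et al., and Vojnović and Wang. Enumerating heavy items and treating the rest as Poisson is used by Li and Yuan (2013), and Gravin et al. use a Poisson relaxation. Ibrahimpur and Swamy (2020) use expected counts above thresholds to estimate symmetric norms within constant factors. Guessing logarithmically many integers with a small sum is a device of Chekuri and Khanna (2005). Our rounding follows Kulik et al. (2013) and Chekuri et al. (2010). The lower bounds adapt the necklace splitting argument of Alon (1987) and the hidden partition method for submodular functions (see Vondrák 2013).

## 2 Problem formulation

### 2.1 Budgeted stochastic utility maximization

The items $\Omega=\{1,\dots,n\}$, $n\ge2$, have independent nonnegative values $X_i\sim P_i$. The utility of a set $S$ is
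$$u(S)=\mathbb E[f(X_S)],\qquad X_S=(X_i)_{i\in S}.$$
We are given a matroid $\mathcal M$ on $\Omega$ and $d\ge1$ budgets $B_a$ with costs $c_{a,i}\ge0$. The problem is to maximize $u$ over
$$\mathcal F=\{S\text{ independent in }\mathcal M:\ c_a(S)\le B_a\text{ for }a=1,\dots,d\}.$$
The problem of Lee et al. has one budget and no matroid constraint. Let OPT be an optimal set, and let $k\le n$ be an upper bound on the size of feasible sets. We assume that each single item is feasible and has finite utility.

### 2.2 Valuation functions

The valuation function $f\ge0$ is a Borel function of finite sequences of nonnegative numbers, unchanged by appending zeros. We assume:

**(C1)** $f$ is permutation invariant.

**(C2)** $f$ is monotone, and $f(x\vee y)+f(x\wedge y)\le f(x)+f(y)$.

Here $\vee$ and $\wedge$ are the coordinatewise maximum and minimum. The inequality says equivalently that the gain from raising one coordinate does not increase when the other coordinates are raised. Subtracting a constant only makes approximation harder, so we take $f(0)=0$. We write $g(t)$ for the value of $f$ on the one-term sequence $t$.

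A function given only on $\mathbb R_+^n$ extends to longer sequences by applying it to the $n$ largest entries. This preserves (C2). Indeed, the gain from raising an entry from $t$ to $t'$ is $f(y,t'\vee z)-f(y,t\vee z)$, where $y$ lists the $n-1$ largest other entries and $z$ is the next largest. This gain is nonincreasing in $y$ and $z$.

The class contains the total production, top-$r$, CES (with exponent at least one) and success probability functions. It is closed under sums, nondecreasing concave transformations of the group value, and nondecreasing transformations of item values that fix zero.

### 2.3 Test score algorithms

An *algorithm with $s$ test scores* consists of a score map $P\mapsto\sigma(P)\in\mathbb R^s$ and a selection rule. The map may depend on $f$, $n$, $k$, the budgets and the item's own costs. The rule may be randomized. It sees the scores and the constraints and may evaluate $f$, but it has no other access to the distributions or to $u$.

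The scores are *continuous* if, on distributions supported on any fixed finite set, $\sigma$ is a continuous function of the probabilities. Means and replication scores are continuous. A lower bound needs some such condition, since otherwise one real number could encode a whole distribution.

In running times, an evaluation of $f$, an independence test, and a random draw each count as one step.

## 3 A test score approximation scheme

Section 3.1 defines the scores, Section 3.2 gives the algorithm, and Section 3.3 states its guarantee. The proofs are in Appendix A. Throughout, $\epsilon\le1/40$, $1/\epsilon$ is an integer, and $\theta=1-\epsilon$.

### 3.1 Quantile test scores

Let $Q_i(p)=\inf\{x\ge0:\mathbb P(X_i>x)\le p\}$. Let $J=O(\epsilon^{-1}\log(k/\epsilon))$ be the least integer with $\theta^J\le\epsilon/k$. The scores of item $i$ are any $J$ numbers satisfying
$$q_{ij}\in[Q_i(\theta^{j-1}),Q_i(\theta^j)]\quad(1\le j<J),\qquad h_i\in[\theta H_i,H_i],\tag{1}$$
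where $H_i=\int_0^{\theta^J}g(Q_i(p))\,dp$. The intervals allow for estimation error. Taking $q_{ij}$ to be the average of $Q_i$ over $[\theta^j,\theta^{j-1}]$, and $h_i=H_i$, gives continuous scores.

Let $Y_i$ be independent variables, where $Y_i$ puts mass $\epsilon\theta^j$ on $q_{ij}$ and the remaining mass on $0$. Define
$$v(S)=\mathbb E[f(Y_S)]+\sum_{i\in S}h_i.$$
This is a monotone submodular set function determined by the scores.

**Theorem 1.** *If $f$ satisfies (C1) and (C2), then $\theta^3u(S)\le v(S)\le\theta^{-1}u(S)$ for all $S$ with $|S|\le k$.*

### 3.2 The algorithm

Let $t_1<\dots<t_T$ be the distinct positive numbers among the $q_{ij}$. A *profile* is a nonincreasing vector in $\mathbb R_+^T$. A sequence $x$ with entries in $\{0,t_1,\dots,t_T\}$ has the integer profile $N(j)=|\{i:x_i\ge t_j\}|$. By (C1) we may write $f(x)=F(N)$.

Let $N_S$ be the profile of $Y_S$. Its mean is
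$$\nu_S=\sum_{i\in S}p_i,\qquad\text{where }p_i(j)=\mathbb P(Y_i\ge t_j).$$
Let $Z$ be an independent Poisson counting process of rate one, and let $Z(\nu)=(Z(\nu(j)))_{j\le T}$. For $A\subseteq\Omega$ and a profile $\nu$, define
$$\Phi_A(\nu)=\mathbb E[F(N_A+Z(\nu))].$$
This is the value of $A$ together with a Poisson population whose expected profile is $\nu$.

Put $m=3d^2\epsilon^{-3}$ and $W_0=\max_iv(\{i\})$. We assume $W_0>0$, since otherwise every set is optimal. The lists $\mathcal L(A,W)$ below have polynomial size and are constructed in Lemma 4.

**Algorithm 1.**

1. Make every $A\in\mathcal F$ with $|A|\le dm+\epsilon^{-4}$ a candidate.
2. For each such $A$ with $|A|\ge m$, let $\gamma_a$ be the $m$-th largest cost $c_{a,i}$ in $A$. For each $W\in\{2^jW_0:0\le j\le\lceil\log_2k\rceil\}$ and each $\nu\in\mathcal L(A,W)$:
   - Maximize $\sum_ih_iy_i$ over $y$ in the matroid polytope, subject to
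   $$\sum_{i\notin A}y_ip_i\ge\nu,\qquad\sum_ic_{a,i}y_i\le B_a\ \text{ for all }a,\tag{2}$$
   with $y_i=1$ for $i\in A$, and $y_i=0$ whenever $i\notin A$ and $c_{a,i}>\gamma_a$ for some $a$.
   - If the program has a solution $y$, apply swap rounding to $\theta y$. If the resulting set is feasible, make it a candidate.
3. Estimate $v$ on the candidates by simulating the $Y_i$, and return the best.

### 3.3 Approximation guarantee

**Theorem 2.** *Assume that $f$ satisfies (C1) and (C2). Given any scores satisfying (1), Algorithm 1 returns $S\in\mathcal F$ with*
$$\mathbb E[u(S)]\ge(1-33\epsilon)\,u(\mathrm{OPT}).$$
*Its running time is $n^{O(d^3\epsilon^{-4})}$ times a polynomial in the input length.*

The proof has two main steps. First, once $\epsilon^{-4}$ items are fixed, the rest of a set can be replaced by a Poisson population at small loss. Where the expected count is small, the Poisson counts can be made to dominate the true ones. Where it is large, both counts concentrate. The value then depends only on the expected profile, which is linear in the selection.

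Second, we find a polynomial list of profiles worth trying. Up to a factor $\theta$, a profile is a staircase with $L=O(\epsilon^{-1}\log(k/\epsilon))$ steps, but there can be about $T^L$ staircases. We therefore specify each step by the value it adds to the preceding steps, rather than by its length. These gains sum to at most the optimum, so after rounding only $(4/\epsilon)^L$ possibilities remain. Submodularity ensures that the rounding errors merely add up.

## 4 The necessary number of test scores

### 4.1 A lower bound

**Theorem 3.** *Let $\kappa$ be prime, $k\ge2\kappa$, and $L=\lfloor\log_\kappa(k/2)\rfloor$. There is a continuous $f$ satisfying (C1) and (C2) with the following property. For every algorithm with $s\ge1$ continuous test scores, there is an instance with the constraint $|S|\le k$ on which its output satisfies*
$$\mathbb E[u(S)]\le\Big(\frac9\kappa+\frac{12s}{L}\Big)u(\mathrm{OPT}).$$

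Choosing $\kappa\in[18/\alpha,36/\alpha]$ shows that a fixed ratio $\alpha$ requires $s\ge\alpha L/24=\Omega(\log k)$. Together with Theorem 2, **the number of continuous scores needed for any fixed ratio in $(0,1)$ is $\Theta(\log k)$.**

The proof, in Appendix B, uses a valuation function with $L$ quality levels. A topological argument divides the levels among $\kappa$ types of items with identical scores. A good group needs a mix of types, and the algorithm cannot tell them apart.

### 4.2 A single score

Taking $s=1$ and $\kappa=\Theta(\log k)$ in Theorem 3 bounds the ratio of one score by $O(\log\log k/\log k)$. Thus the earlier constant-factor theorems fail without an assumption such as extended diminishing returns.

This bound is attained. Consider one budget $B$, positive costs and no matroid constraint. Following Lee et al., let $k_i=\lfloor B/c_i\rfloor$, and let the *replication score* $r_i$ be the utility of $k_i$ independent copies of item $i$. Order the items so that $r_1\ge r_2\ge\cdots$. If all items fit, select them all. Otherwise let $[\ell]=\{1,\dots,\ell\}$ be the longest prefix that fits.

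**Theorem 4.** *Assume that $f$ satisfies (C1) and (C2). Returning $[\ell]$ or $\{\ell+1\}$, each with probability $1/2$, gives expected utility $\Omega(\log\log k/\log k)\cdot u(\mathrm{OPT})$.*

The proof is in Appendix C.

## 5 The necessary running time

For the maximum under a cardinality constraint, there are schemes whose exponent does not depend on $\epsilon$ (Mehta et al. 2020, Segev and Singla 2021). This is impossible for the whole class.

**Theorem 5.** *For every integer $b\ge1$ there are arbitrarily large $n$ with the following property. Suppose that a randomized algorithm is given the distributions explicitly, accesses $f$ by evaluations, and achieves expected ratio $1-1/(300b^2)$ under a cardinality constraint for all $f$ satisfying (C1) and (C2). Then it makes more than $n^{b/30}$ evaluations in the worst case.*

The proof is in Appendix D.

## 6 Conclusion and future work

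For permutation invariant monotone submodular valuations, logarithmically many scores per item allow near-optimal selection in polynomial time. With asymptotically fewer continuous scores, no constant ratio is possible.

Our scheme is not practical as stated, and a faster selection rule would be useful. The optimal exponent lies between $\Omega(\epsilon^{-1/2})$ and $O(\epsilon^{-4})$. We also leave open whether the best adaptive policy, which observes each value before the next choice, can be approximated equally well.

## Appendix A: The approximation scheme

We state five lemmas, prove Theorems 1 and 2, and then prove the lemmas.

### A.1 Lemmas

Let $v^*=\max_{S\in\mathcal F}v(S)$. Let $V(y)$ be the expected value of $v$ on a random set that contains each item $i$ independently with probability $y_i$. For fixed $x$, the set function $R\mapsto f(x_R)$ is monotone and submodular, and hence subadditive.

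**Lemma 1.**

*(a) If a random set $R$ contains each coordinate with probability at least $\alpha$, then $\mathbb E[f(x_R)]\ge\alpha f(x)$. Likewise $V(\theta y)\ge\theta V(y)$.*

*(b) $F$ is monotone, and $F(N\vee N')+F(N\wedge N')\le F(N)+F(N')$.*

*(c) If $\alpha\le1$ and the integer profiles $N,N'$ satisfy $\alpha N\le N'$, then $\alpha F(N)\le F(N')$.*

**Lemma 2.**

*(a) $\Phi_A$ is monotone and submodular on profiles, and $\Phi_A(\theta\nu)\ge\theta\Phi_A(\nu)$.*

*(b) If $y\in[0,1]^\Omega$ equals $1$ on $A$, then $V(y)\ge\Phi_A\big(\sum_{i\notin A}y_ip_i\big)+\sum_ih_iy_i$.*

**Lemma 3.** *Every $S$ has a subset $K$ with $|K|\le\epsilon^{-4}$ such that, whenever $K\subseteq A\subseteq S$,*
$$\Phi_A(\nu_{S\setminus A})\ge(1-17\epsilon)\,\mathbb E[f(Y_S)].$$

Let $L=O(\epsilon^{-1}\log(k/\epsilon))$ be the least integer with $k\theta^L\le\epsilon^2/k$.

**Lemma 4.** *Given $A$, $W>0$, and estimates of $\Phi_A$ with additive error at most $\delta=\epsilon W/L$, one can construct a list $\mathcal L(A,W)$ of at most $(4/\epsilon)^L$ profiles, using at most $L(T+1)(4/\epsilon)^L$ estimates, with the following property. For every $R\subseteq\Omega$ with $|R|\le k$ and $\Phi_A(\nu_R)\le W$, some $\nu$ in the list satisfies*
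$$\nu\le\nu_R\quad\text{and}\quad\Phi_A(\nu)\ge\theta\Phi_A(\nu_R)-3\epsilon W.$$

We use the following result of Chekuri et al. (2010). Given $x$ in the matroid polytope, swap rounding returns in polynomial time an independent set $R$ with $\mathbb P(i\in R)=x_i$, with $\mathbb P(i,i'\in R)\le x_ix_{i'}$ for $i\ne i'$, and with $\mathbb E[v(R)]\ge V(x)$.

**Lemma 5.** *If $y$ is feasible for the program in Step 2 and $R$ is rounded from $\theta y$, then $\mathbb E[v(R)\mathbf 1\{R\in\mathcal F\}]\ge\theta V(y)-\epsilon v^*$.*

### A.2 Proof of Theorem 1

Write $X_i=Q_i(U_i)$ with independent uniform $U_i$ on $(0,1)$. Set $Y_i=q_{ij}$ if $U_i\in(\theta^{j+1},\theta^j]$ for some $1\le j<J$, and $Y_i=0$ otherwise. Since $Q_i$ is nonincreasing, (1) gives
$$Q_i(U_i/\theta^2)\,\mathbf 1\{\theta^J<U_i\le\theta^2\}\ \le\ Y_i\ \le\ X_i\mathbf 1\{U_i>\theta^J\}.\tag{3}$$

Let $X_i'=X_i\mathbf 1\{U_i>\theta^{J-2}\}$. The left side of (3) is distributed as $X_i'$ times an independent Bernoulli variable of mean $\theta^2$. Lemma 1(a) gives $\mathbb E[f(Y_S)]\ge\theta^2\mathbb E[f(X'_S)]$. By subadditivity, and since $g\circ Q_i$ is nonincreasing,
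$$u(S)\le\mathbb E[f(X'_S)]+\sum_{i\in S}\int_0^{\theta^{J-2}}g(Q_i(p))\,dp\le\mathbb E[f(X'_S)]+\theta^{-2}\sum_{i\in S}H_i.$$
Hence $v(S)\ge\theta^3u(S)$.

For the other bound, let $E_0$ be the event that no item of $S$ has $U_i\le\theta^J$, and let $E_i$ be the event that only $i$ does. Given $E_0$, the $X_i$ are independent, and each stochastically dominates the right side of (3). The events are disjoint and $(1-\theta^J)^k\ge\theta$, so
$$u(S)\ge\mathbb E[f(X_S)\mathbf 1_{E_0}]+\sum_{i\in S}\mathbb E[g(X_i)\mathbf 1_{E_i}]\ge\theta\,\mathbb E[f(Y_S)]+\theta\sum_{i\in S}H_i\ge\theta v(S).\qquad\blacksquare$$

### A.3 Proof of Theorem 2

We may assume that $f$ depends only on its $n$ largest arguments, since this changes neither $u$ nor $v$ (Section 2.2).

*Running time.* There are $n^{O(d^3\epsilon^{-4})}$ sets $A$, and $(4/\epsilon)^L=(k/\epsilon)^{O(\epsilon^{-1}\log(1/\epsilon))}$. Each linear program is solvable in polynomial time by separation over the matroid polytope.

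Every positive atom of $Y_i$ has mass at least $\epsilon\theta^{J-1}>\epsilon^2/k$. Hence every simulated value of $f$ is at most $ng(t_T)\le nkW_0/\epsilon^2$. By Hoeffding's inequality, $\mathrm{poly}(n,d,1/\epsilon)$ simulations per estimate make all estimates in Step 2 accurate to $\epsilon W_0/L$ with probability at least $1-\epsilon/2$. The same holds in Step 3, conditionally on the candidates.

*Value.* Let $S^*$ attain $v^*$, and suppose that the estimates in Step 2 are accurate. If $|S^*|\le m$, then $S^*$ is a candidate. Otherwise let $A$ consist of the set $K$ of Lemma 3 and, for each budget, $m$ most expensive items of $S^*$. Since $W_0\le v^*\le kW_0$, the algorithm tries some $W\in[v^*,2v^*]$.

Lemma 2(b), applied to the indicator of $S^*$, gives $\Phi_A(\nu_{S^*\setminus A})\le W$. By Lemmas 3 and 4, the list contains $\nu\le\nu_{S^*\setminus A}$ with
$$\Phi_A(\nu)\ge(1-18\epsilon)\,\mathbb E[f(Y_{S^*})]-6\epsilon v^*.$$
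The indicator of $S^*$ is feasible for the corresponding program. By Lemma 2, its optimal solution $y$ satisfies
$$V(y)\ge\Phi_A(\nu)+\sum_{i\in S^*}h_i\ge(1-24\epsilon)v^*.$$

By Lemma 5, the best candidate has expected value at least $(1-26\epsilon)v^*$. Step 3 loses at most $2\epsilon v^*$ when its estimates are accurate, and estimation failures cost at most $\epsilon v^*$ in expectation. Thus $\mathbb E[v(S)]\ge(1-29\epsilon)v^*$. Theorem 1 now gives
$$\mathbb E[u(S)]\ge\theta^4(1-29\epsilon)\,u(\mathrm{OPT})\ge(1-33\epsilon)\,u(\mathrm{OPT}).\qquad\blacksquare$$

### A.4 Proofs of lemmas

**Proof of Lemma 1.** (a) Submodularity gives $f(x_R)\ge\sum_{i\in R}\big(f(x_{[i]})-f(x_{[i-1]})\big)$. Take expectations. The same argument applies to $v$ when each item of a set is kept with probability $\theta$.

(b) Represent $N$ and $N'$ by nonincreasing sequences $x$ and $x'$ of equal length. If $N\le N'$, then $x\le x'$. Also, $x\vee x'$ and $x\wedge x'$ have profiles $N\vee N'$ and $N\wedge N'$. Apply (C2).

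(c) We may assume $\alpha>0$. Represent $N$ by a nonincreasing sequence, and let $U$ be uniform on $[0,1)$. Keep entry $i$ if $\lfloor\alpha i+U\rfloor>\lfloor\alpha(i-1)+U\rfloor$. Each entry is kept with probability $\alpha$. The kept entries have profile $\lfloor\alpha N(j)+U\rfloor\le N'(j)$. Apply (a) and (b). $\blacksquare$

**Proof of Lemma 2.** (a) For each outcome, the map $\nu\mapsto N_A+Z(\nu)$ preserves $\vee$ and $\wedge$. So Lemma 1(b) gives monotonicity and submodularity.

The vector $Z(\nu)$ is the profile of a sequence with independent Poisson numbers of entries $t_j$, of means $\nu(j)-\nu(j+1)$, where $\nu(T+1)=0$. Keeping each entry independently with probability $\theta$ gives the law of $Z(\theta\nu)$. Apply Lemma 1(a).

(b) The profile $Z(\sum_{i\notin A}y_ip_i)$ is distributed as that of $\mathrm{Poisson}(y_i)$ independent copies of each $Y_i$, $i\notin A$. Fix all other entries, and let $\phi(z)$ be the expected value of $f$ with $z$ copies of $Y_i$ added. Submodularity gives $\phi(z)\le\phi(0)+z(\phi(1)-\phi(0))$. Hence replacing $\mathrm{Poisson}(y_i)$ copies by $\mathrm{Bernoulli}(y_i)$ copies does not decrease the expectation. Do this for each $i\notin A$ in turn. $\blacksquare$

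**Proof of Lemma 3.** Write $\nu=\nu_S$. Call $j$ *low* if $\nu(j)\ge\epsilon^{-3}$, and *high* otherwise. The low indices form a prefix. Let $j_0$ be the first high index, and let
$$K=\{i\in S:p_i(j_0)>\epsilon\}.$$
Then $|K|\le\epsilon^{-4}$. If no index is high, take $K=\emptyset$ and use any coupling below.

Let $N=N_S$. Let $N'$ be the profile of $Y_A$ together with $\mathrm{Poisson}(1/\theta)$ copies of each $Y_i$, $i\in S\setminus A$. Its mean $\nu'$ is at least $\nu$, and $\mathbb E[F(N')]=\Phi_A(\nu_{S\setminus A}/\theta)$.

*High indices.* Fix $i\in S\setminus A$ and put $p=p_i(j_0)\le\epsilon$. Some copy of $Y_i$ is at least $t_{j_0}$ with probability $1-e^{-p/\theta}$. This is at least $p$, because $-\ln(1-p)\le p/(1-p)\le p/\theta$. The first such copy has the law of $Y_i$ given $Y_i\ge t_{j_0}$. We can therefore couple, independently over $i$, so that one copy equals $Y_i$ whenever $Y_i\ge t_{j_0}$. Then $N'\ge N$ at all high indices.

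Let a superscript $-$ set the high coordinates of a profile to zero. The profiles $N^-$ and $N\wedge N'$ have join $N$ and meet $(N\wedge N')^-$. Lemma 1(b) gives
$$F(N)-F(N')\le F(N)-F(N\wedge N')\le F(N^-)-F((N\wedge N')^-).\tag{4}$$

*Low indices.* Group the low indices by the integer $l\ge0$ for which $\epsilon^3\nu(j)\in[(1+\epsilon)^l,(1+\epsilon)^{l+1})$. Let $\Delta$ be the largest of
$$\frac{|N(j)-\nu(j)|}{\nu(j)}\quad\text{and}\quad\frac{|N'(j)-\nu'(j)|}{\nu'(j)}$$
over the first and last indices $j$ of all groups, with $\Delta=0$ if there are none. Each count has variance at most its mean. Hence
$$\mathbb E[\Delta^2]\le4\epsilon^3\sum_{l\ge0}(1+\epsilon)^{-l}\le9\epsilon^2,\qquad\text{so}\quad\mathbb E[\Delta]\le3\epsilon.$$

Define an integer profile $\mu$ that is zero at high indices and equals $\lceil\nu(j_1)\rceil$ on a group $\{j_1,\dots,j_2\}$. On this group, $\nu(j_1)\le\mu(j)\le(1+2\epsilon)\nu(j_2)$. Since profiles are nonincreasing,
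$$N^-\le(1+\Delta)\mu,\qquad(N\wedge N')^-\ge(1-\Delta-2\epsilon)\mu.$$
By Lemma 1(c), the right side of (4) has expectation at most $8\epsilon F(\mu)$. The same lemma gives $\mathbb E[F(N)]\ge(1-5\epsilon)F(\mu)\ge F(\mu)/2$. Therefore $\mathbb E[F(N')]\ge(1-16\epsilon)\mathbb E[F(N)]$.

Finally, Lemma 2(a) gives $\Phi_A(\nu_{S\setminus A})\ge\theta\,\mathbb E[F(N')]$. $\blacksquare$

**Proof of Lemma 4.** For $z\in\{0,\dots,T\}^L$, define the staircase profile
$$\mathrm{st}(z)=\bigvee_{l=1}^Lk\theta^l\,\mathbf 1_{\{1,\dots,z_l\}},$$
and let $G(z)=\Phi_A(\mathrm{st}(z))$. We have $\mathrm{st}(z\vee z')=\mathrm{st}(z)\vee\mathrm{st}(z')$ and $\mathrm{st}(z\wedge z')\le\mathrm{st}(z)\wedge\mathrm{st}(z')$. By Lemma 2(a), $G$ is monotone and submodular. Let $\hat G$ be its estimate, with the same answer used for repeated queries.

*Construction.* Consider each sequence of nonnegative integers $(a_1,\dots,a_L)$ with sum at most $L/\epsilon+2$. For $l=1,\dots,L$, put
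$$\psi_l(j)=\hat G(z_1,\dots,z_{l-1},j,0,\dots,0)-\hat G(z_1,\dots,z_{l-1},0,0,\dots,0),$$
and let $z_l$ be the least $j\ge0$ with $\psi_l(j)\ge a_l\delta$. If every $z_l$ exists, add $\mathrm{st}(z)$ to the list. The number of sequences is
$$\binom{L+L/\epsilon+2}{L}\le\big(e(3+1/\epsilon)\big)^L\le(4/\epsilon)^L.$$

*Correctness.* Let $z_l^*$ be the number of indices $j$ with $\nu_R(j)\ge k\theta^l$. The nonzero entries of $\nu_R$ lie in $[\epsilon^2/k,k]$, so $\theta\nu_R\le\mathrm{st}(z^*)\le\nu_R$. Thus $\theta\Phi_A(\nu_R)\le G(z^*)\le W$.

Run the construction, choosing successively $a_l=\max\{0,\lfloor\psi_l(z_l^*)/\delta\rfloor\}$. Then $z_l$ exists, $z_l\le z_l^*$, and $\psi_l(z_l^*)-\psi_l(z_l)\le\delta$. This sequence is among those considered, because
$$\delta\sum_la_l\le\sum_l\psi_l(z_l)=\hat G(z)-\hat G(0)\le W+2\delta.$$

Now raise $z$ to $z^*$ one coordinate at a time. When coordinate $l$ is raised, the other coordinates are at least those used in $\psi_l$. By submodularity, the gain in $G$ is at most $\psi_l(z_l^*)-\psi_l(z_l)+2\delta\le3\delta$. Hence $G(z)\ge G(z^*)-3\epsilon W$, and $\nu=\mathrm{st}(z)$ has both required properties. $\blacksquare$

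**Proof of Lemma 5.** Define capped costs $\tilde c_{a,i}=\min\{c_{a,i},\gamma_a\}$, and let $b_a=\sum_i\tilde c_{a,i}y_i\ge m\gamma_a$. An item in the support of $y$ with $c_{a,i}>\gamma_a$ lies in $A$. So if $R'\subseteq R$ has $\tilde c_a(R')\le b_a$ for all $a$, then
$$c_a(R')\le b_a+\sum_{i\in A}(c_{a,i}-\tilde c_{a,i})=\sum_ic_{a,i}y_i\le B_a,$$
and $R'$ is feasible. Budgets with $\gamma_a=0$ meet this condition automatically, and we ignore them.

Let $D=\max_a(\tilde c_a(R)/b_a-\theta)^+$. The variable $\tilde c_a(R)$ has mean $\theta b_a$. By negative correlation, its variance is at most $\gamma_ab_a\le b_a^2/m$. Hence $\mathbb E[D^2]\le d/m$.

If $D\le\epsilon$, then $R$ is feasible. Otherwise divide $R$ into parts in any order, starting a new part when the next item would exceed some $b_a$. All parts are feasible, and each except the last has $\tilde c_a>b_a/2$ for some $a$. The number of parts is therefore at most
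$$1+2d(\theta+D)\le1+2dD/\epsilon\le3dD^2/\epsilon^2.$$
By subadditivity, $\mathbb E[v(R)\mathbf 1\{R\notin\mathcal F\}]\le3d^2v^*/(m\epsilon^2)=\epsilon v^*$. Since $\mathbb E[v(R)]\ge V(\theta y)\ge\theta V(y)$, the lemma follows. $\blacksquare$

## Appendix B: The number of test scores

**Lemma 6.** *Let $\kappa$ be prime and $\phi:[0,1]^L\to\mathbb R^s$ continuous. There are $w^1,\dots,w^\kappa\in[0,1]^L$ that sum to the all-ones vector, have the same image under $\phi$, and have at most $L+s(\kappa-1)$ nonzero coordinates in total.*

### B.1 Proof of Theorem 3

For $l=1,\dots,L$, let $m_l=\kappa^{L-l}$, and define
$$C_l(x)=\sum_i\min\{1,(x_i-l+1)^+\},\qquad f(x)=\sum_{l=1}^L\min\{1,C_l(x)/m_l\}.\tag{5}$$
For integer $x$, $C_l(x)$ counts the entries that are at least $l$. The function $f$ is continuous, satisfies (C1) and (C2), and is at most $L$.

Let $\pi_l=\kappa m_l/k$, so that $\sum_l\pi_l\le2\kappa^L/k\le1$. For $w\in[0,1]^L$, let $P_w$ put mass $w_l\pi_l$ on $l$ and the rest on $0$. Lemma 6, applied to $w\mapsto\sigma(P_w)$, gives $\kappa$ types $P_{w^a}$ with identical scores. One of them, which we call *common*, has at most $L/\kappa+s$ positive values in its support.

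*A mixed group is good.* Take $\lfloor k/\kappa\rfloor$ items of each type, and call these items *special*. On this group, $C_l$ is a sum of independent Bernoulli variables with mean at least $\lfloor k/\kappa\rfloor\pi_l\ge m_l/2$. Hence
$$\mathbb E[\min\{1,C_l/m_l\}]\ge1-\mathbb E[(1-1/m_l)^{C_l}]\ge1-e^{-1/2}\ge1/3.$$
The group has utility at least $L/3$.

*A common group is poor.* Among $k$ common items, the expected number with value $l$ is at most $\kappa m_l$. These entries alone have expected value at most $\sum_{j\le l}\min\{1,\kappa^{1+j-l}\}\le3$. By subadditivity, the group has utility at most $3(L/\kappa+s)$.

Add common items to the special ones until there are $n=Lk^2$ items, and shuffle the labels uniformly. All scores are equal, so the algorithm's output is independent of the shuffle. It contains a special item with probability at most $k^2/n=1/L$. Its expected utility is thus at most $3(L/\kappa+s)+1$, and the same bound holds for some fixed shuffle. Dividing by $L/3$ proves the theorem. $\blacksquare$

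### B.2 Proof of Lemma 6

We use Dold's theorem (Matoušek 2003, Theorem 6.2.6): there is no continuous equivariant map from an $(M-1)$-connected $\mathbb Z_\kappa$-space to a free $\mathbb Z_\kappa$-cell complex of dimension at most $M-1$.

Put $M=s(\kappa-1)$. Let $E$ consist of the nonnegative arrays $(z_{t,a})$, $0\le t\le M$, $a\in\mathbb Z_\kappa$, with total sum one and at most one nonzero entry for each $t$. This is the join of $M+1$ copies of $\mathbb Z_\kappa$, so it is $(M-1)$-connected.

Given $z\in E$, cut $[0,L]$ into consecutive pieces of lengths $L\sum_az_{t,a}$. Give piece $t$, if it has positive length, to the $a$ with $z_{t,a}>0$. Let $w^a_l$ be the length of the part of $[l-1,l]$ given to $a$. These vectors depend continuously and equivariantly on $z$, and they sum to the all-ones vector. The $M$ cuts and the integer points form at most $L+M$ intervals, which bounds the number of nonzero coordinates.

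Suppose that the vectors $\phi(w^a)$ are never all equal. Subtracting their mean and normalizing gives an equivariant map from $E$ to the unit sphere of $\{(x_a)\in(\mathbb R^s)^\kappa:\sum_ax_a=0\}$. This sphere has dimension $M-1$, and cyclic shifts act freely on it because $\kappa$ is prime. This contradicts Dold's theorem. $\blacksquare$

## Appendix C: A single test score

**Lemma 7.** *Every nonempty feasible $S$ satisfies $u(S)\le O(\log k/\log\log k)\max_{i\in S}r_i$.*

### C.1 Proof of Theorem 4

The first step is the standard recursion for replication scores (Sekar et al. 2021, Lee et al. 2020). Adding $k_j$ copies of item $j$ to $[j-1]$ and using submodularity gives, for $j\le\ell+1$,
$$r_{\ell+1}\le r_j\le u([j-1])+k_j\big(u([j])-u([j-1])\big).$$
Thus $r_{\ell+1}-u([j])\le(1-1/k_j)\big(r_{\ell+1}-u([j-1])\big)$. Since $\sum_{j\le\ell+1}1/k_j\ge c([\ell+1])/B>1$, we obtain $u([\ell+1])\ge(1-1/e)r_{\ell+1}$.

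By subadditivity and Lemma 7,
$$u(\mathrm{OPT})\le u([\ell])+u(\mathrm{OPT}\setminus[\ell])\le O(\log k/\log\log k)\,u([\ell+1]).$$
The output has expected utility at least $u([\ell+1])/2$. $\blacksquare$

### C.2 Proof of Lemma 7

Let $r=\max_{i\in S}r_i$, which we may assume is positive. Since $k_i\ge B/(2c_i)$, we have $\sum_{i\in S}1/k_i\le2$. For $l=0,\dots,L$, where now $L=\lfloor\log_2|S|\rfloor$, let
$$\tau_l=\max\Big\{t\ge0:\sum_{i\in S}\mathbb P(X_i\ge t)\ge2^l\Big\}.$$
The expected number of values above $\tau_l$ is at most $2^l$. Let $z$ be the sequence with $2^l$ entries $\tau_l$ for each $l$.

*Step 1: $u(S)\le3f(z)+6r$.* The function $\gamma(t)=f(z,t)-f(z)$ is nondecreasing and at most $g(t)$. Submodularity gives
$$f(X_S)\le f(z)+\sum_{i\in S}\gamma(X_i),\qquad\sum_l2^l\gamma(\tau_l)\le f(z).$$
The expected number of values in $(\tau_{l+1},\tau_l]$, or in $[0,\tau_L]$ when $l=L$, is at most $2^{l+1}$. So values up to $\tau_0$ contribute at most $2f(z)$ to $\sum_i\mathbb E[\gamma(X_i)]$. Values above $\tau_0$ with $g(X_i)\le2r$ contribute at most $2r$.

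By Markov's inequality, all $k_i$ copies of item $i$ have $g\le2r$ with probability at least $1/2$. Considering the events on which exactly one copy has $g>2r$ gives
$$r\ge r_i\ge\tfrac12k_i\,\mathbb E[g(X_i)\mathbf 1\{g(X_i)>2r\}].$$
The remaining values therefore contribute at most $\sum_{i\in S}2r/k_i\le4r$.

*Step 2: what one item can cover.* Put $\mu_{il}=k_i\mathbb P(X_i\ge\tau_l)$, and say that $i$ *covers* $l$ if $\mu_{il}\ge2^{l-2}$. Let $z^i$ be the part of $z$ formed by the levels that $i$ covers. For each $t\ge0$, it has at most $8k_i\mathbb P(X_i\ge t)$ entries that are at least $t$.

Hence $X_i$ stochastically dominates a variable that picks each entry of $z^i$ with probability $1/(8k_i)$ and is otherwise zero. Among $k_i$ copies, each entry is picked with probability at least $1-e^{-1/8}\ge1/9$. Lemma 1(a) gives $f(z^i)\le9r$.

*Step 3: few items cover all levels.* Let $b=\lceil\frac12\log_2(L+2)\rceil$. Call $l$ *steep* if $\mu_{il}\ge2^{l+b}$ for some $i\in S$. Such an item covers all levels from $l$ to $l+b$. So $\lceil(L+1)/b\rceil$ items cover all steep levels.

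Now pick $i\in S$ with probability proportional to $1/k_i$. Then $\mathbb E[\mu_{il}]\ge2^{l-1}$, so $i$ covers any given non-steep level with probability at least $2^{-b-2}$. By a union bound, some $\lceil2^{b+2}\ln(L+2)\rceil$ items cover all non-steep levels.

In total, $O(\log k/\log\log k)$ items cover all levels. Subadditivity and Step 2 give $f(z)\le O(\log k/\log\log k)\,r$, and Step 1 completes the proof. $\blacksquare$

## Appendix D: Proof of Theorem 5

*Items.* Fix $b$ and let $m$ be large. Divide $\{1,\dots,2bm\}$ into $b$ blocks, each consisting of $m$ pairs. Put $\beta_j=(1+1/b)^{-j}\ge e^{-2m}$ and $k=b\,16^m$.

A *type* is a set $D$ consisting of one index from each pair of one block. An item of type $D$ takes values in $\{0,\dots,2bm\}$, with
$$\mathbb P(X\ge j)=\beta_j\big(1+\mathbf 1\{j\in D\}/b\big).$$
These numbers are nonincreasing and at most one. Take $k/b$ items of each type, so that $n=b\,32^m$. The constraint is $|S|\le k$.

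*Valuation function.* Let $H$ contain one uniformly random index from each of the $bm$ pairs. For $w\in\mathbb R_+^{2bm}$, put
$$y_j=\min\{1,b^2(w_j-1)^+\},\qquad\xi=\frac1{bm}\sum_{j\in H}y_j,\qquad\zeta=\frac1{bm}\sum_{j\notin H}y_j,$$
$$G_H(w)=\frac{6b}m\sum_j\min\{w_j,1\}+6(\xi+\zeta)-(\xi+\zeta)^2+\big((\xi-\zeta-\tfrac12)^+\big)^2.$$

On $[0,1]^2$, the sum of the last three terms has partial derivatives in $[0,6]$, each nonincreasing in both $\xi$ and $\zeta$. So the right derivative of $G_H$ in $w_j$ equals $6b/m$ for $w_j<1$, always lies in $[0,6b/m]$, and is nonincreasing in all of $w$.

With $C_j$ as in (5), let $w_j(x)=C_j(x)/(k\beta_j)$ and $f_H(x)=G_H(w(x))$. Raising one entry of $x$ adds a nonnegative vector to $w$ that does not depend on the other entries. Hence $f_H$ satisfies (C1) and (C2).

*Utilities.* For $|S|\le k$, let $\bar w=\mathbb E[w(X_S)]$. Each $w_j(X_S)$ has variance at most $2/(k\beta_j)$. Thus, for large $m$,
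$$|u(S)-G_H(\bar w)|\le12b^2\sqrt{2e^{2m}/k}\le1/16.$$
Let $n_j$ count the items of $S$ whose type contains $j$. Then $\bar w_j=|S|/k+n_j/(bk)$ and $\sum_jn_j\le km$. It follows that $\xi+\zeta\le1$ at $\bar w$.

Call $w$ *balanced* if $\xi-\zeta\le1/2$. If $\bar w$ is balanced, then $u(S)\le12b^2+5+1/16$.

On the other hand, the $k$ items whose types are contained in $H$ give $\bar w\ge1$, $\xi=1$ and $\zeta=0$. So $u(\mathrm{OPT})\ge12b^2+5+3/16$. A set with balanced $\bar w$ therefore has ratio at most $1-1/(144b^2)$.

*Queries.* By Hoeffding's inequality over the pairs, a fixed $w$ is unbalanced with probability at most $e^{-bm/8}$. Let $f_0$ be $f_H$ with the last term of $G_H$ removed. It does not depend on $H$, and it agrees with $f_H$ whenever $w(x)$ is balanced.

Suppose that the algorithm makes at most $n^{b/30}$ evaluations. Fix its random bits and run it on $f_0$. Since $(\ln32)/30<1/8$, for large $m$ all its queries and the vector $\bar w$ of its output are balanced with probability at least $1/2$ over $H$. In that event it runs identically on $f_H$. Hence, for some $H$, its expected ratio is at most $1-1/(288b^2)<1-1/(300b^2)$. $\blacksquare$
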